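# Traversal times and resonance lifetimes for barriers with many channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Peskin, Galperin and Nitzan found numerically that the Büttiker traversal time at a tunneling resonance is about twice the resonance lifetime. They saw this for asymmetric double barriers and for three-dimensional water layers, and left the exact relation open. We show that the factor two is a sharp lower bound for any static, time-reversal invariant barrier with an invertible transmission matrix. The geometric mean of the longest traversal times for the two directions of incidence is at least half the longest dwell time, and therefore, on resonance, at least twice the lifetime. The constant does not depend on the number $N$ of open channels, on the asymmetry of the barrier, on the direct transmission or on the overlap between resonances. A corresponding inequality holds for any group of resonances. If only one direction of incidence is used, the best possible constant is of order $1/\ln N$. For a single prescribed incident wave we bound the deviation of the ratio from two explicitly.

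## 1. Introduction

The time that a tunneling particle spends in a barrier is usually defined by means of a clock that runs only in the barrier region.[1-3] In Büttiker's version[2] the clock is a weak coupling $\lambda$ between two internal states of the particle. The traversal time $\tau$ is defined by writing the fraction of transmitted particles that have changed their state as $(\lambda\tau/\hbar)^2$. A barrier that supports a resonance of width $\Gamma$ has a second timescale, the lifetime $\tau_{res}=\hbar/\Gamma$, whose definition needs no clock.

Peskin, Galperin and Nitzan[4] compared these two times and found that on resonance

$$\tau\approx 2\tau_{res}. \tag{1}$$

Their examples were symmetric and asymmetric double barriers in one dimension, and water layers between metal electrodes. They deferred both the explanation of the asymmetric case and the exact relation in three dimensions.

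For an isolated resonance in one dimension Eq. (1) is understood. Price[5] obtained it for the wavepacket transit time of an arbitrary layered structure. The Larmor times of a double barrier were analyzed by Leavens and Aers[6] and, in the Breit-Wigner approximation, by Büttiker.[7] Transmission delays have since been expanded in resonance poles,[8] and in poles and transmission zeros.[9]

A three-dimensional barrier is harder. Its traversal time depends on the incident wave, its resonances overlap, and the resonant amplitude interferes with direct transmission. The closest exact result known to us is the sum rule of Brandbyge and Tsukada[10] and of Davy et al.[11] It states that the delays of the $N$ transmission eigenchannels add up to half the trace of the delay matrix. This guarantees a channel whose traversal time is at least $2\tau_{res}/N$, a bound that becomes empty for a wide junction. Recently Han[12] bounded the delay matrix from below in terms of the barrier thickness and the current operator. We use the same operator to obtain a bound in the opposite direction.

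In the present paper we remove the factor $1/N$. Let $\tau^L$ and $\tau^R$ be the longest traversal times for waves incident from the left and from the right. We show that on resonance

$$\sqrt{\tau^L\tau^R}\;\ge\;2\tau_{res}, \tag{2}$$

with no assumption that the resonance is isolated or that it dominates the transmission. The constant is the best possible for every $N$.

Section 2 defines the times involved. Section 3 derives Eq. (2) and its extension to several resonances. Section 4 treats incidence from one side only. Section 5 considers a prescribed incident wave and the double barriers of Ref. 4, and Section 6 concludes.

## 2. Traversal times, dwell times and resonances of a multichannel barrier

We put $\hbar=2m=1$ and take $H=-\nabla^2+V$. The potential $V$ is real and bounded, and it vanishes outside the slab $0<y<L$. As in Ref. 4, periodic boundary conditions are used in the lateral directions. Let $\chi_\alpha$ be real orthonormal lateral modes with threshold energies $\epsilon_\alpha$, where $\alpha$ also labels the electrode. We fix an energy $E$, different from all thresholds, at which each electrode has $N\ge 1$ open channels. At a distance $\xi$ outside the slab a wavefunction has the form

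$$\psi=\sum_{open}\frac{a_\alpha e^{-ik_\alpha\xi}+b_\alpha e^{ik_\alpha\xi}}{\sqrt{2k_\alpha}}\,\chi_\alpha+\sum_{closed}c_\alpha e^{-\kappa_\alpha\xi}\chi_\alpha , \tag{3}$$

with $k_\alpha=\sqrt{E-\epsilon_\alpha}$ and $\kappa_\alpha=\sqrt{\epsilon_\alpha-E}$.

Let $\langle\cdot|\cdot\rangle$ denote integration over the slab. For two functions that join smoothly onto expressions of the form (3), Green's theorem gives

$$\langle\psi|H\phi\rangle-\langle H\psi|\phi\rangle=i\,(a_\psi^\dagger a_\phi-b_\psi^\dagger b_\phi). \tag{4}$$

The closed channels cancel from the surface term.

The clock adds $\lambda F\sigma_x$ to the Hamiltonian, where $F=1$ in the slab and $F=0$ outside. For the two eigenstates of $\sigma_x$ this amounts to solving $H\psi=\omega\psi$ in the slab with $\omega=E\mp\lambda$, while Eq. (3) is kept at the energy $E$. The solution defines a scattering matrix,

$$b=S(\omega)\,a,\qquad S=\begin{pmatrix} r& t^T\\ t& r'\end{pmatrix}. \tag{5}$$

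For real $\omega$ this matrix is unitary by Eq. (4). It is also symmetric, because $\psi^*$ is a solution together with $\psi$. A dot will denote $\partial/\partial\omega$, and all quantities are evaluated at $\omega=E$ unless stated otherwise.

Consider a particle incident from the left with a normalized amplitude vector $a$ and a definite value of $\sigma_z$. Its transmitted spin-flip amplitude is $\frac12[t(E-\lambda)-t(E+\lambda)]a=-\lambda\dot ta+O(\lambda^3)$. The one-to-all traversal time of Ref. 4 is therefore

$$\tau(a)=\frac{\|\dot t a\|}{\|ta\|}. \tag{6}$$

For $N=1$ this is the modulus of the complex time of Sokolovski and Baskin.[13]

Except where noted, we assume that $t$ is invertible, i.e., that no incident wave is totally reflected. The stationary values of $\tau(a)$ are then the singular values $\tau_1^L\ge\dots\ge\tau_N^L$ of $\dot t\,t^{-1}$. This matrix is the analog of the group delay operator of multimode optics.[14] For incidence from the right $t$ is replaced by $t^T$, which gives $\tau_1^R\ge\dots\ge\tau_N^R$. The times in Eq. (2) are $\tau^L=\tau^L_1$ and $\tau^R=\tau_1^R$.

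Let $\psi_a$ be the scattering state with incoming amplitudes $a$, now allowed on both sides of the barrier. The dwell time matrix[15,16] is defined by $a^\dagger Da=\langle\psi_a|\psi_a\rangle$, and we denote its eigenvalues by $d_1\ge d_2\ge\dots\ge0$. Applying Eq. (4) to solutions at two neighboring values of $\omega$ gives

$$\dot S=iSD. \tag{7}$$

Resonances are defined, following Kapur and Peierls,[17] as the eigenvalues $z_j=E_j-i\Gamma_j/2$ of $H$ in the slab with the outgoing boundary condition $a=0$. These are the eigenvalues of the usual effective Hamiltonian, with the electrode self-energy taken at $E$. Real eigenvalues are decoupled from the open channels, and we assume that $E$ is not one of them. "On resonance" means $E=E_j$, and the lifetime is then $\tau_{res}=1/\Gamma_j$. Resonances defined by continuing the electrode wavenumbers to complex energy are treated in Section 5.

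We need a lower bound on the dwell times in terms of the resonances. Choose any $M$ resonances. Let $h$ be the effective Hamiltonian restricted to a corresponding $M$-dimensional invariant subspace; it need not be diagonalizable. Let $\beta f$ be the vector of outgoing amplitudes of a function $f$ in this subspace. Equation (4) gives

$$h-h^\dagger=-i\beta^\dagger\beta,\qquad \langle\psi_a|(h-E)f\rangle=-i\,(Sa)^\dagger\beta f. \tag{8}$$

The squared norm of the projection of $\psi_a$ on the subspace is therefore $a^\dagger D'a$, where

$$D'=S^\dagger\beta\,(h-E)^{-1}(h^\dagger-E)^{-1}\beta^\dagger S\;\le\; D. \tag{9}$$

The rank of $D'$ is at most $M$. By the first of Eqs. (8), its trace is $i\,\mathrm{Tr}[(h^\dagger-E)^{-1}-(h-E)^{-1}]$. Hence

$$\sum_{j=1}^M d_j\;\ge\;\sum_{j=1}^M\frac{\Gamma_j}{|E-z_j|^2}. \tag{10}$$

Here and below, lists of eigenvalues or singular values are padded with zeros when necessary. Equation (10) is a partial form of the familiar Lorentzian sum for the delay time. On resonance it gives $d_1\ge4\tau_{res}$.

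Up to Eq. (30) we use only Eq. (4) and the symmetry of $S$. These results therefore hold also for the standard level models[18]

$$S(\omega)=U^T\Big[\,iW^T\big(\omega-H_0+\tfrac i2WW^T\big)^{-1}W-1\Big]U, \tag{11}$$

where $H_0$ is real symmetric, $W$ is real, and the constant unitary matrix $U$ describes direct scattering. For these models Eq. (4) is verified by substitution, with $H\psi$ read as $(H_0-\frac i2WW^T)\psi+WUa$ and with $b=U^T(iW^T\psi-Ua)$.

## 3. The traversal time as a bound on the resonance lifetime

The dwell time counts reflected as well as transmitted particles, while $\tau(a)$ involves only the transmitted ones. The task is to show that the latter still control the whole matrix $D$.

We first go over to the transmission eigenchannels. By the singular value decomposition there is a unitary matrix $\mathcal W$, independent of $\omega$ and acting separately in each electrode, such that the replacement $S\to\mathcal W^TS\mathcal W$ gives, at $\omega=E$,

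$$S=\begin{pmatrix} r&\theta\\ \theta& r'\end{pmatrix},\qquad \theta=\mathrm{diag}(\theta_1,\dots,\theta_N). \tag{12}$$

The numbers $\theta_n^2$ are the transmission eigenvalues. This replacement preserves the symmetry of $S(\omega)$, Eq. (7), and all the times $\tau_j^L$, $\tau_j^R$ and $d_j$. Unitarity gives $r^\dagger r=rr^\dagger=1-\theta^2$, so $r$ commutes with $\theta$, and the same is true of $r'$. Thus $\Theta=\theta\oplus\theta$ commutes with $S$.

Let $P$ be the projector on the left channels, let $\Sigma=2P-1$, and let $S_o$ be the off-diagonal (transmission) part of $S$. Then $S_o\Sigma=SP-PS$. The net current from left to right in the state $\psi_a$ is $a^\dagger Ka$, where

$$K=P-S^\dagger PS=S^\dagger S_o\Sigma . \tag{13}$$

The first form shows that $K$ is Hermitian and commutes with $\Theta$. The second gives $K^2=\Theta^2$. Moreover $\mathrm{Tr}(K\Theta^{-1})=0$, because $S$ commutes with $\Theta$. The space of incoming amplitudes therefore splits into two orthogonal $N$-dimensional subspaces, on which $K=\Theta$ and $K=-\Theta$. We denote their projectors by $Q_\pm$ and write $X_\pm$ for the diagonal blocks $Q_\pm XQ_\pm$ of any matrix $X$.

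From Eq. (7) we have $-iS^\dagger\dot S_o\Sigma=DP-S^\dagger PSD$. Adding the adjoint gives

$$DK+KD=-iS^\dagger\dot S_o\Sigma+\mathrm{h.c.} \tag{14}$$

The derivatives of the reflection matrices do not appear on the right-hand side. Define

$$A=\theta^{-1/2}\,\dot t\,\theta^{-1/2},\qquad C=-iS^\dagger\begin{pmatrix}0&A^T\\ A&0\end{pmatrix}\Sigma. \tag{15}$$

The singular values of $C$ are those of $A$, each taken twice. The right-hand side of Eq. (14) equals $\Theta^{1/2}(C+C^\dagger)\Theta^{1/2}$.

Now take the diagonal blocks of Eq. (14) in a basis of eigenvectors of $K$, and write $\theta_n$ for the eigenvalues of $\Theta$ in the block considered. This gives

$$(D_\pm)_{nm}=\pm\frac{2\sqrt{\theta_n\theta_m}}{\theta_n+\theta_m}\;\frac{(C_\pm+C_\pm^\dagger)_{nm}}{2}. \tag{16}$$

The first factor equals $\int(\theta_n/\theta_m)^{ix}\,\mathrm{sech}(\pi x)\,dx$. This representation is a standard tool for matrix mean inequalities.[19] It turns Eq. (16) into an average over unitary transformations,

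$$D_\pm=\pm\int_{-\infty}^{\infty}\Theta^{ix}\,\frac{C_\pm+C_\pm^\dagger}{2}\,\Theta^{-ix}\,\frac{dx}{\cosh\pi x}, \tag{17}$$

with total weight one.

Let $\|X\|_{(M)}$ be the sum of the $M$ largest singular values of $X$. This is a unitarily invariant norm,[20] and we obtain

$$\|D\|_{(M)}\le\|D_+\|_{(M)}+\|D_-\|_{(M)}\le\|C_+\|_{(M)}+\|C_-\|_{(M)}\le\|C\|_{(2M)}=2\|A\|_{(M)}. \tag{18}$$

The three inequalities are justified as follows.

(a) Since $D\ge0$, we can write $D=D^{1/2}Q_+D^{1/2}+D^{1/2}Q_-D^{1/2}$. The two terms have the same nonzero eigenvalues as $D_+$ and $D_-$.

(b) The second inequality follows from Eq. (17).

(c) The sum $\|C_+\|_{(M)}+\|C_-\|_{(M)}$ contains at most $2M$ singular values of $C_++C_-$. This matrix is the average of $C$ and $JCJ$, where $J=Q_+-Q_-$ is unitary.

It remains to relate $A$ to the traversal times. The matrix $A^\dagger A$ is similar to the product $(\theta^{-1}\dot t^\dagger)(\theta^{-1}\dot t)$. The first factor is the adjoint of $\dot t\theta^{-1}$, so its singular values are $\tau_j^L$. The second is the transpose of $\dot t^{\,T}\theta^{-1}$, so by reciprocity its singular values are $\tau_j^R$.

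By the inequalities of Weyl and Horn,[20] the product of the $M$ largest eigenvalue moduli of $XY$ does not exceed the product of the $M$ largest singular values of $X$ times that of $Y$. The singular values $\mu_j$ of $A$ thus satisfy

$$\prod_{j=1}^M\mu_j\le\prod_{j=1}^M\sqrt{\tau_j^L\tau_j^R}\qquad\text{for all }M. \tag{19}$$

Such a family of inequalities between products of decreasing sequences implies the same inequalities between sums.[20] Combining them with Eqs. (18) and (10) gives our main result. **For every $M$ and every choice of $M$ resonances,**

$$\boxed{\;\sum_{j=1}^M\sqrt{\tau_j^L\tau_j^R}\;\ge\;\frac12\sum_{j=1}^Md_j\;\ge\;\sum_{j=1}^M\frac{\Gamma_j/2}{(E-E_j)^2+\Gamma_j^2/4}\;} \tag{20}$$

For $M=1$ and $E=E_1$ this is Eq. (2).

The derivation shows where the factor two comes from. A state in either of the subspaces $Q_\pm$ carries current in a definite direction, and by Eqs. (17) and (19) its dwell time is at most $\sqrt{\tau^L\tau^R}$. A general state is a superposition of two such states, and its dwell time can be at most twice as long. On resonance some state dwells for at least $4\tau_{res}$. No geometrical symmetry of the barrier enters this argument.

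Equation (20) cannot be improved. For a single level with partial widths $\Gamma_L$ and $\Gamma_R$, Eq. (11) with $U=1$ gives $t=i\sqrt{\Gamma_L\Gamma_R}/(\omega-z)$. On resonance $\tau^L=\tau^R=2\tau_{res}$, whatever the asymmetry. Now take $N$ uncoupled systems of this kind, all resonant at $E$, and order them by increasing width. Then Eq. (20) is an equality for every $M\le N$.

One might worry that the long times in Eq. (2) belong to waves that are hardly transmitted. The argument can be localized to address this. Choose $T_*>0$, and let $\Pi$ project on the eigenchannels with $\theta_n^2\ge T_*$. Let $\tau_*^L$ and $\tau_*^R$ be the longest traversal times among superpositions of these eigenchannels. Every such wave is transmitted with probability at least $T_*$.

Since $\Pi$ commutes with $S$ and $P$, Eqs. (13)-(19) apply to the restrictions of $S$, $\dot S$ and $D$ to the range of $\Pi$. Restricting $\dot t$ can only decrease the numerator of Eq. (6), and it leaves the denominator unchanged. Hence $\|\Pi D\Pi\|\le2\sqrt{\tau_*^L\tau_*^R}$.

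For a single resonance, Eqs. (8) and (9) give $D'=\Gamma|E-z|^{-2}S^\dagger ee^\dagger S$, where $e$ is the normalized vector of its outgoing amplitudes. On resonance it follows that

$$\sqrt{\tau_*^L\tau_*^R}\;\ge\;2p\,\tau_{res},\qquad p=\|\Pi e\|^2. \tag{21}$$

Here $p$ is the fraction of the decay flux that leaves through the selected eigenchannels. Equation (21) does not require $t$ to be invertible.

## 4. Traversal times for one direction of incidence

If $N=1$, or if the barrier has mirror symmetry, then $\tau^L=\tau^R$ and Eq. (2) applies to each direction separately. In general the two times differ, and we now ask how much can be said about $\tau^L$ alone.

Let $G$ be the $2N\times2N$ matrix whose only nonzero block is $\dot t\theta^{-1}$, in the lower left corner. Then $\|G\|=\tau^L$ and $\dot S_o=G\Theta+\Theta G^T$. Equation (14) becomes $DK+KD=Z\Theta+\Theta Z^\dagger$, where

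$$Z=-iS^\dagger G\Sigma+(-iS^\dagger G^T\Sigma)^\dagger,\qquad \|Z\|\le2\tau^L. \tag{22}$$

Thus $\pm D_\pm$ is the sum of the matrix with elements $(Z_\pm)_{nm}\,\theta_m/(\theta_n+\theta_m)$ and its adjoint. We write

$$\frac{\theta_m}{\theta_n+\theta_m}=\int_0^\infty\mathbf 1[\theta_n<x\theta_m]\,\frac{dx}{(1+x)^2}. \tag{23}$$

With the $\theta_n$ in increasing order, the indicator keeps an initial segment of rows $1,\dots,j(m)$ in each column $m$. The effect of such a truncation is estimated by the usual dyadic argument.[21] The binary expansion of $j(m)$ splits the segment into dyadic intervals, with at most one of each length $2^l\le N$. For fixed $l$ the retained elements form blocks that share no rows or columns, so their sum has norm at most $\|Z\|$. There are at most $\log_2(2N)$ values of $l$.

The weight in Eq. (23) is normalized, so $\|D_\pm\|\le4\tau^L\log_2(2N)$. Using $d_1\le\|D_+\|+\|D_-\|$ and Eq. (10), we find on resonance

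$$\tau^L\;\ge\;\frac{d_1}{8\log_2(2N)}\;\ge\;\frac{\tau_{res}}{2\log_2(2N)}. \tag{24}$$

The logarithm cannot be removed. To see this, take a model (11) with $2N$ levels, $H_0=E$, and

$$W=2(X\oplus Y)^{-1/2},\qquad U=\begin{pmatrix}c&is\\ is&c\end{pmatrix}. \tag{25}$$

Here $s=\mathrm{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^N)$ with $0<\varepsilon<1$, and $c=(1-s^2)^{1/2}$. The real symmetric matrices $X$ and $Y$ are

$$X_{nn}=-4\ln(1-\varepsilon),\quad X_{nm}=-\frac{2\varepsilon^{|n-m|}}{|n-m|};\qquad Y_{nn}=2\ln2,\quad Y_{nm}=\frac1{|n-m|}\qquad(n\ne m).$$

The matrix $X$ is positive definite because it is strictly diagonally dominant. The matrix $Y$ is positive definite because it is a Toeplitz matrix with the nonnegative symbol $-2\ln|\sin(\varphi/2)|$.

All resonances of this model are centered at $E$, and their lifetimes are the eigenvalues of $(X\oplus Y)/4$. The largest eigenvalue of $Y$ is at least its average row sum, which is $2\ln2-2+2\sum_{j=1}^N1/j>2\ln N$. Hence the longest lifetime exceeds $\frac12\ln N$.

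At $\omega=E$, Eq. (11) gives $S=U^2$ and $\dot S=iU(X\oplus Y)U$. Therefore $t=2isc$, $\dot t=-(sXc+cYs)$, and

$$\dot t\,t^{-1}=\frac i2\left(sXs^{-1}+cYc^{-1}\right)\;\xrightarrow[\varepsilon\to0]{}\;\frac i2\,(2\ln2+\mathcal H). \tag{26}$$

Here $\mathcal H_{nm}=1/(n-m)$ for $n\ne m$, and $\mathcal H_{nn}=0$. The matrix $\mathcal H$ is real and antisymmetric, and its norm is at most $\pi$ by Hilbert's inequality. The limit in Eq. (26) thus has norm at most $\frac12(\pi^2+4\ln^22)^{1/2}<1.72$. For each $N\ge2$ and sufficiently small $\varepsilon$, the longest-lived resonance then satisfies

$$\tau^L<\frac{3.5\,\tau_{res}}{\ln N}. \tag{27}$$

Equations (24) and (27) show that, in the class of systems obeying Eq. (4), the smallest possible value of $\tau^L/\tau_{res}$ is of order $1/\ln N$. Every wave incident from the left can cross such a barrier in a time much shorter than the lifetime. Equation (2) then forces a correspondingly long traversal time for some wave incident from the right.

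## 5. Traversal times for a given incident wave and for double barriers

The water calculations of Ref. 4 use a single, normally incident wave. No unconditional relation can hold in that case, since a resonance may be uncoupled from the chosen wave. The deviation from Eq. (1) can, however, be bounded.

We extract one resonance from the scattering matrix by means of a Blaschke-Potapov factor,[22]

$$S(\omega)=B(\omega)S_0(\omega),\qquad B=1-\frac{i\Gamma}{\omega-z}\,ee^\dagger. \tag{28}$$

Both factors are unitary for real $\omega$. The background $S_0$ differs from $S$ by at most $\Gamma/|\omega-z|$ in norm.

Put $D_0=-iS_0^\dagger\dot S_0$. Since $-iB^\dagger\dot B=\Gamma|E-z|^{-2}ee^\dagger$, we have $D_0=D-D'$, with $D'$ given by Eq. (9) for this resonance. Thus $d_0=\|D_0\|$ is the longest time spent in the slab in states orthogonal to the resonance state. Using $\dot B=-(B-1)/(E-z)$ we obtain

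$$\dot S=-\frac{S-S_0}{E-z}+iSD_0. \tag{29}$$

Let $T=\|ta\|^2$, and let $T_0$ be the transmission probability of the same wave under $S_0$. Apply Eq. (29) to $a$ and project on the transmitted channels. On resonance the triangle inequality gives

$$\left|\frac{\tau(a)}{\tau_{res}}-2\right|\;\le\;2\sqrt{\frac{T_0}{T}}+\frac{d_0}{\tau_{res}\sqrt T}. \tag{30}$$

This is a non-asymptotic form of the Breit-Wigner result, valid for any asymmetry and any number of channels. It proves Eq. (1) whenever the peak stands well above the background and $d_0\ll\tau_{res}\sqrt T$.

The same derivation applies if we project on a single outgoing channel, with $T$ and $T_0$ defined for that channel. Under the same conditions the one-to-one and one-to-all times therefore agree. Ref. 4 observed such agreement for water.

The double barrier lifetimes of Ref. 4 were obtained from poles $z=E_r-i\Gamma/2$ at which the electrode wavenumbers are also complex. We now derive the form of Eq. (2) that applies to these poles, for any $N$.

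Set $E=E_r$. The resonance wavefunction $u$ has components $u_\alpha e^{iq_\alpha\xi}$ in the electrodes, with $q_\alpha^2=z-\epsilon_\alpha$. Here $\mathrm{Re}\,q_\alpha>0$ in the open channels and $\mathrm{Im}\,q_\alpha>0$ in the closed ones. Let $\langle\cdot|\cdot\rangle_*$ include, besides the slab, the decaying closed-channel components in the electrodes. For the open channels define $g^\pm_\alpha=(q_\alpha\pm k_\alpha)u_\alpha/\sqrt{2k_\alpha}$. Green's theorem now gives

$$(z-E)\langle\psi_a|u\rangle_*=-i\,(b^\dagger g^++a^\dagger g^-),\qquad \Gamma\langle u|u\rangle_*=\|g^+\|^2-\|g^-\|^2. \tag{31}$$

Since $q_\alpha^2-k_\alpha^2=-i\Gamma/2$ and $\mathrm{Re}\,q_\alpha\ge k_\alpha$, we have $\|g^-\|\le\eta\|g^+\|$. Here $\eta=\Gamma/(8\Delta)$, and $\Delta$ is the distance from $E_r$ to the highest open threshold.

Choose $a$ so that $b=g^+/\|g^+\|$. The Schwarz inequality and Eq. (31) give

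$$\langle\psi_a|\psi_a\rangle_*\ge\frac4\Gamma\,\frac{\|g^+\|-\|g^-\|}{\|g^+\|+\|g^-\|}\ge\frac4\Gamma\,\frac{1-\eta}{1+\eta}.$$

Suppose that the clock region extends a distance $\ell$ beyond the potential on each side, and let $\kappa$ be the smallest $\kappa_\alpha$. In these margins the closed-channel components of $\psi_a$ are pure exponentials, so $\langle\psi_a|\psi_a\rangle\ge(1-e^{-2\kappa\ell})\langle\psi_a|\psi_a\rangle_*$. The first inequality in Eq. (20) then yields

$$\sqrt{\tau^L\tau^R}\;\ge\;\frac2\Gamma\;\frac{1-\eta}{1+\eta}\,\left(1-e^{-2\kappa\ell}\right). \tag{32}$$

In one dimension there are no closed channels. The last factor is then absent, no margin is needed, and $\eta=\Gamma/(8E_r)$. Table I compares the resulting bound with the ratios reported in Ref. 4.

| Model | Resonance energy (au), Ref. 4 | $\tau/\tau_{res}$, Ref. 4 | Lower bound, Eq. (32) |
|---|---|---|---|
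| Symmetric | $0.0142-0.000302i$ | 2.0114 | 1.97 |
| | $0.0566-0.002517i$ | 2.0639 | 1.95 |
| | $0.1266-0.008990i$ | 2.1936 | 1.93 |
| Asymmetric | $0.02265-0.0003915i$ | 2.0155 | 1.98 |
| | $0.0887-0.0032165i$ | 2.0843 | 1.96 |

**Table I**: Published ratios for double barriers and the bound (32), evaluated from the published resonance energies and rounded down.

For water, Ref. 4 quotes an average traversal time of 11 fs and an average lifetime of 6.65 fs. This ratio is below two. It does not conflict with Eq. (2), because it refers to one incident wave, for which Eq. (30) is the relevant statement.

## 6. Conclusions

The factor two observed in Ref. 4 is the equality case of a general inequality. For a time-reversal invariant barrier with no totally reflected wave, the longest traversal times in the two directions bound the dwell time of every scattering state. They therefore bound the lifetime of every resonance centered at the energy considered. The constant is sharp and independent of the number of channels, and Eq. (20) extends the result to overlapping resonances. With one direction of incidence only, a factor of order $\ln N$ is lost in the worst case. For a given incident wave, Eq. (30) states when Eq. (1) holds and with what accuracy.

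These results also bear on inelastic tunneling. On resonance there is always an incident wave, on one side or the other, for which a weak coupling $\lambda$ changes the internal state of a fraction at least $(2\lambda\tau_{res}/\hbar)^2$ of the transmitted particles, to leading order in $\lambda$. Interference with other resonances or with direct transmission cannot suppress this for all incident waves at once.

Two questions remain open. Our proof of Eq. (20) uses reciprocity, and we have not determined what replaces it in a magnetic field. The example leading to Eq. (27) is a level model, and we have not constructed a local potential with the same behavior.

## References

1. M. Büttiker and R. Landauer, *Phys. Rev. Lett.* **49**, 1739 (1982).
2. M. Büttiker, *Phys. Rev. B* **27**, 6178 (1983).
3. R. Landauer and T. Martin, *Rev. Mod. Phys.* **66**, 217 (1994).
4. U. Peskin, M. Galperin, and A. Nitzan, *J. Phys. Chem. B* **106**, 8306 (2002); arXiv:cond-mat/0207019.
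5. P. J. Price, *Phys. Rev. B* **38**, 1994 (1988).
6. C. R. Leavens and G. C. Aers, *Phys. Rev. B* **40**, 5387 (1989).
7. M. Büttiker, in *Electronic Properties of Multilayers and Low-Dimensional Semiconductor Structures*, edited by J. M. Chamberlain, L. Eaves, and J. C. Portal (Plenum, New York, 1990).
8. G. Ordonez and N. Hatano, arXiv:0905.3811 (2009).
9. L. Chen and S. M. Anlage, arXiv:2202.13539 (2022).
10. M. Brandbyge and M. Tsukada, *Phys. Rev. B* **57**, R15088 (1998).
11. M. Davy, Z. Shi, J. Wang, X. Cheng, and A. Z. Genack, *Phys. Rev. Lett.* **114**, 033901 (2015).
12. M. Han, arXiv:2612.15710 (2026), Theorem 1.1.
13. D. Sokolovski and L. M. Baskin, *Phys. Rev. A* **36**, 4604 (1987).
14. S. Fan and J. M. Kahn, *Opt. Lett.* **30**, 135 (2005).
15. F. T. Smith, *Phys. Rev.* **118**, 349 (1960).
16. M. Durand, S. M. Popoff, R. Carminati, and A. Goetschy, *Phys. Rev. Lett.* **123**, 243901 (2019).
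17. P. L. Kapur and R. Peierls, *Proc. R. Soc. London A* **166**, 277 (1938).
18. C. Mahaux and H. A. Weidenmüller, *Shell-Model Approach to Nuclear Reactions* (North-Holland, Amsterdam, 1969).
19. R. Bhatia and K. R. Parthasarathy, *Bull. London Math. Soc.* **32**, 214 (2000).
20. R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chapters II-IV.
21. S. Kwapień and A. Pełczyński, *Studia Math.* **34**, 43 (1970).
22. V. P. Potapov, *Amer. Math. Soc. Transl. (2)* **15**, 131 (1960).
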